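\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amscd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{plain}
\newtheorem*{thmA}{Theorem 3.3}
\newtheorem*{thmB}{Theorem 6.1}
\newtheorem*{thmC}{Theorem 6.3}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\F{\mathbb{F}}
\def\A{\mathcal{A}}
\def\T{\mathcal{T}}
\def\Po{\mathcal{P}}
\def\Bo{\mathcal{B}}
\def\BC{B_{com}}
\def\EC{E_{com}}
\def\one{\mathbf{1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title{Torsion in the Classifying Space for Commutativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adem and G\'omez showed that for a compact connected Lie group $G$ with Weyl group $W$, the rational cohomology of $\BC G_\one$ is a free module of rank $|W|$ over that of $BG$. We extend this to the whole space $\BC G$, and prove that it holds at a prime $p$ if and only if $p\nmid|W|$, if and only if $\EC G$ has no $p$-torsion. We also find the torsion primes of $\BC G$ for every compact Lie group. For connected $G$ they are the prime divisors of $|W|$, apart from an explicit family of exceptions at the prime $2$.
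\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a compact Lie group. The spaces $\Hom(\Z^n,G)$ of commuting tuples form a simplicial subspace of the bar construction. Its realization $\BC G\subset BG$ was introduced in \cite{ACT}, and $\EC G\to\BC G$ denotes the restriction of the universal bundle. Keeping only the component of the trivial homomorphism in each degree gives subspaces $\BC G_\one$ and $\EC G_\one$. Adem and G\'omez \cite[Theorem 7.2]{AG} proved that if $G$ is connected with Weyl group $W$, then $H^*(\BC G_\one;\Q)$ is a free module of rank $|W|$ over $H^*(BG;\Q)$. They noted that it is enough to invert $|W|$, and that the integral statement is false for $SU(2)$.

Later integral calculations concern particular groups. Antol\'in-Camarena, Gritschacher and Villarreal \cite{AGV} treated $SU(2)$, $U(2)$, $O(2)$ and $\BC SO(3)_\one$, Jana \cite{Jana} studied $\EC U(3)$, and Gritschacher \cite{Gr} found the homotopy type of the stable space $\BC U$. In this paper we determine the exact range of validity of the theorem of Adem and G\'omez, and the primes at which these spaces have torsion. We say that a space has $p$-torsion if its integral homology does.

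We first remove the restriction to the identity components.

\begin{thmA}
For every compact Lie group $G$, the inclusion $\BC G_\one\to\BC G$ is a rational homology equivalence. It is a mod $p$ homology equivalence if and only if $p\nmid|\pi_0G|$ and $G$ has no $p$-torsion.
\end{thmA}

This computes $H^*(\BC G;\Q)$ for all compact $G$, including the orthogonal, spin and exceptional groups, and decides when it is free over $H^*(BG;\Q)$ (Corollary \ref{rational}). Our main result concerns the coefficients.

\begin{thmB}
Let $G$ be a compact connected Lie group and $p$ a prime. Let $(B,E)$ be either $(\BC G,\EC G)$ or $(\BC G_\one,\EC G_\one)$. The following are equivalent:
\begin{enumerate}
\item $p$ does not divide $|W|$;
\item $H^*(B;\Z_{(p)})$ is a free module over $H^*(BG;\Z_{(p)})$;
\item $H^*(B;\F_p)$ is a free module of rank $|W|$ over $H^*(BG;\F_p)$;
\item $E$ has no $p$-torsion.
\end{enumerate}
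If $p$ is odd, the condition on the rank in {\rm(3)} may be omitted.
\end{thmB}

The torsion of the base is more delicate, because $\BC U(2)$ is torsion-free although $\EC U(2)$ is not \cite{AGV}. We find all exceptions of this kind.

\begin{thmC}
Let $G$ be a compact Lie group with identity component $G_0$, and let $W$ be the Weyl group of $G_0$. Then $\BC G$ has no $p$-torsion if and only if $p\nmid|\pi_0G|$ and one of the following holds:
\begin{enumerate}
\item $p\nmid|W|$;
\item $p=2$, every simple factor of $G_0$ has type $A_1$ or $A_2$, and neither $\pi_0Z(G_0)$ nor $\pi_1G_0$ has an element of order $2$.
\end{enumerate}
If $G$ is connected, $\BC G_\one$ has the same torsion primes as $\BC G$.
\end{thmC}

For example, $\BC U(n)$ has $p$-torsion exactly when $p\le n$ and $(p,n)\ne(2,2),(2,3)$, and $\BC G$ is torsion-free exactly when $G\cong U(2)^a\times(S^1)^b$. By \cite[Theorem 3.1]{AG}, the results pass to real and complex reductive groups through their maximal compact subgroups. We determine the primes only, and do not compute the torsion subgroups.

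The closest earlier result is the theorem of Gritschacher and Hone \cite{GH}, conjectured by Kishimoto and Takeda \cite{KT}, that for $m\ge2$ the space $\Hom(\Z^m,G)_\one$ has $p$-torsion exactly when $p$ divides $|W|$. They use Smith theory to pass to a centralizer of type $A_{p-1}$, and our reduction follows the same plan. Their theorem does not imply ours: torsion in the spaces of simplices can disappear in the realization, as it does for $U(2)$. Moreover, their comparison of total Betti numbers is not available for the infinite complex $\BC G$. We compare parities in equivariant cohomology instead, and we detect torsion for unitary groups by means of a commutative cocycle on $\C P^n$. The sufficiency part of Theorem 3.3 adapts an argument of Okay and Williams \cite{OW}, who showed that the mod $p$ homology of $\BC G$ is carried by tuples of $p$-power order.

In \S2 we construct finite models for the spaces $\EC G$; in \S3 we compare $\BC G_\one$ with $\BC G$; \S4 contains the reduction to centralizers; \S5 treats the unitary groups; and in \S6 we prove Theorems 6.1 and 6.3.

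\section{Finite models for $\EC G$ and $\EC G_\one$}

In this section we replace $\EC G$ by a finite complex with an action of $G\times G$ and describe its fixed points.

Throughout, $G$ is a compact Lie group, $T$ is a maximal torus, $W$ is the Weyl group of $G_0$, and $C(A)$ is the centralizer of $A$. A subset of $G$ is \textsl{toral} if it lies in a torus. The space $\Hom(\Z^n,G)_\one$ consists of the toral tuples \cite[Lemma 4.2]{Baird}, and for $G=U(n)$ or $SU(n)$ every commuting tuple is toral. Our simplicial spaces are compact and semialgebraic in each degree. Hence their realizations have finitely generated homology groups, and degreewise homology equivalences induce homology equivalences. We write $Y_{hK}$ for the Borel construction and $H^*_K(Y)$ for its cohomology.

We regard an $n$-simplex of $\EC G$ as a tuple $(g_0,\dots,g_n)$ such that the elements $g_ig_j^{-1}$ commute. The group $G\times G$ acts by left and right translation. The right action is free with quotient $\BC G$, and the left action induces conjugation on $\BC G$.

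For connected $G$, the conjugation map $G/T\times_WBT\to\BC G_\one$ is a homology equivalence with coefficients in $\Z[1/|W|]$, by \cite{Baird} and \cite[Theorem 6.1]{ACT}. Pulling back the principal bundle gives, with these coefficients,
\begin{equation}\label{invariants}
\begin{aligned}
H^*(\BC G_\one)&\cong H^*(G/T\times BT)^W,\\
H^*(\EC G_\one)&\cong H^*(G/T\times G/T)^W.
\end{aligned}
\end{equation}
Both are torsion-free and lie in even degrees. The second has rank $|W|$, since $H^*(G/T;\Q)$ is the regular representation.

Let $\A(G)$ be the poset of intersections of nonempty families of maximal abelian subgroups. For connected $G$, let $\T(G)\subset\A(G)$ be the poset of intersections of maximal tori. Each $S\in\A(G)$ is the centralizer of a subset of $G$. So if $V$ is a faithful representation, $S$ is an isotropy group for the conjugation action on $\mathrm{End}(V)^N$, where $N=\dim\mathrm{End}(V)$. A representation of a compact Lie group has finitely many orbit types. Therefore $\A(G)$ has finitely many conjugacy classes, and each closed abelian subgroup contains only finitely many members of $\A(G)$.

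Let $\Po$ be $\A(G)$ or $\T(G)$. The chains $\sigma=(S_0\subsetneq\dots\subsetneq S_k)$ in $\Po$ form finitely many orbits $G/N(\sigma)$, and we topologize them as the disjoint union of these orbits. The order complex $|\Po|$ is then a finite $G$-CW complex. Likewise the order complex of the poset of cosets $Sg$, with $S\in\Po$, is a finite $(G\times G)$-CW complex. We call it $X(G)$ when $\Po=\A(G)$, and $X_\one(G)$ when $\Po=\T(G)$. By \cite{Illman}, these may also be treated as finite complexes for any closed subgroup.

Finally, let $\Bo(\Po)$ be the homotopy colimit of $S\mapsto BS$, which is glued from the spaces $(G\times_{N(\sigma)}BS_0)\times\Delta_k$. It has $G$-maps to $|\Po|$ and to $\BC G$. The following is an equivariant form of the decompositions in \cite[\S6]{AG} and \cite[\S3]{OW}.

\begin{proposition}\label{model}
The maps $\Bo(\A(G))\to\BC G$ and $\Bo(\T(G))\to\BC G_\one$ are homology equivalences. There is a zigzag of $(G\times G)$-equivariant homology equivalences between $\EC G$ and $X(G)$, and likewise between $\EC G_\one$ and $X_\one(G)$.
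\end{proposition}

\begin{proof}
Use the simplicial structure of the spaces $BS$. In degree $n$, either map is a map of compact spaces. Its fiber over a tuple is the order complex of those members of $\Po$ which contain the tuple. There is a least such member, so the fiber is a cone and the Vietoris--Begle theorem applies.

Let $\mathcal E\to\Bo(\Po)$ be the pullback of the principal bundle. In each degree this amounts to taking the product with $G$, so $\mathcal E$ maps to $\EC G$, respectively $\EC G_\one$, by a homology equivalence. A point of $\mathcal E$ over $\sigma$ is represented by a tuple in a unique coset $S_0g$. Recording the chain $S_0g\subset\dots\subset S_kg$ defines an equivariant map to $X(G)$, respectively $X_\one(G)$. Over each orbit of chains this is a bundle with contractible fiber $ES_0$.
\end{proof}

In particular $H^*(\BC G)\cong H^*_{1\times G}(X(G))$, and similarly for $\BC G_\one$.

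\begin{lemma}\label{fixed}
Let $A\subset G$ be a closed abelian subgroup and put $C=C(A)$.
\begin{enumerate}
\item $X(G)^{A\times1}$ is a bundle over $C\backslash G$, equivariant for the right action, with connected fiber $X(C)$.
\item Let $G$ be connected, $A\subset T$ and $L=C_0$. Then $X_\one(G)^{A\times1}$ is a bundle over $L\backslash G$ with fiber $X_\one(L)$, and $X_\one(L)$ is open and closed in $X_\one(G)^{A\times A}$.
\item For connected groups, $X_\one(G)=X_\one(G/Z(G))$ and $X_\one(G\times H)=X_\one(G)\times X_\one(H)$, equivariantly.
\end{enumerate}
\end{lemma}

\begin{proof}
The coset $Sg$ is fixed by $A\times1$ if and only if $A\subset S$. The maximal abelian subgroups of $G$ containing $A$ are the maximal abelian subgroups of $C$. In case (2), the maximal tori containing $A$ are the maximal tori of $L$. The bundle projections are therefore $Sg\mapsto Cg$ and $Sg\mapsto Lg$. The space $X(C)$ is connected because any two vertices of $\EC C$ span an edge.

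In (2), the group $A\times A$ acts trivially on $X_\one(L)$. The base point of $L\backslash G$ is an isolated fixed point of $A$, because $\mathfrak g^A=\mathfrak l$. This gives the last assertion of (2). Part (3) holds because every maximal torus contains the center, and the maximal tori of a product are products of maximal tori.
\end{proof}

As a first application we extend \cite[Corollary 7.5]{AG} to all compact groups. The corresponding statement for contractibility is proved in \cite{AGV2}.

\begin{corollary}
$\EC G$ is rationally acyclic if and only if $G$ is abelian.
\end{corollary}

\begin{proof}
If $G$ is abelian then $\EC G=EG$. Suppose that $X(G)$ is rationally acyclic. The Lefschetz number of left translation by $g$ is the Euler characteristic of its fixed set, so
\[
1=\chi(C(g)\backslash G)\,\chi(X(C(g))).
\]
If $g$ generates $T$ topologically, the first factor is $|N_G(T)/C(T)|$. Hence $N_G(T)=C(T)$, which forces $G_0=T$ to be central. Now every $C(g)\backslash G$ is finite, and the formula shows that it is a point.
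\end{proof}

\section{Comparison of $\BC G_\one$ and $\BC G$}

In this section we measure the contribution of the nontoral tuples. We need two classical facts about a connected group $G$; see \cite{Borel} and \cite[\S2]{Steinberg}.
\begin{enumerate}
\item[(T1)] $G$ has no $p$-torsion if and only if every finite abelian $p$-subgroup is toral, if and only if every elementary abelian $p$-subgroup is toral. In that case $H^*(BT;\F_p)\to H^*(G/T;\F_p)$ is onto. These conditions hold if $p\nmid|W|$, and also if all simple factors have type $A$ and $\pi_1G$ has no $p$-torsion.
\item[(T2)] If $a\in G$ has $p$-power order, then $\pi_0C(a)$ is a $p$-group.
\end{enumerate}

\begin{lemma}\label{compare}
Let $B'$ be either $\BC G_\one$ or $\BC G_0$. If $BA\subset B'$ for every finite abelian $p$-subgroup $A\subset G$, then $B'\to\BC G$ is a mod $p$ homology equivalence.
\end{lemma}

\begin{proof}
Let $S\in\A(G)$, and let $\partial BS$ be the union of the spaces $BS'$ with $S'\in\A(G)$ and $S'\subsetneq S$. We first observe that $BS\cap B'$ is a finite union of spaces $BA$ with $A\subset S$ closed. This is clear for $\BC G_0$. For $\BC G_\one$, let $A\subset S$ be toral and let $S^0$ be the identity component of $S$. Then $A$ is central in $C(A)_0$, so a maximal torus of $C(A)_0$ containing $S^0$ contains $AS^0$. Thus only the finitely many subgroups containing $S^0$ are needed.

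For a compact abelian Lie group $A$, let $A[p^\infty]$ be its $p$-power torsion, with the discrete topology. The map $B(A[p^\infty])\to BA$ is a mod $p$ homology equivalence, and $A\mapsto A[p^\infty]$ preserves intersections. By Mayer--Vietoris, any finite union of spaces $BA\subset BS$ is mod $p$ equivalent to its subcomplex of tuples of $p$-power order. By hypothesis, intersecting with $B'$ does not change this subcomplex. Hence
\begin{equation}\label{pairs}
(BS\cap B',\partial BS\cap B')\longrightarrow(BS,\partial BS)
\end{equation}
is a mod $p$ homology equivalence.

Order the conjugacy classes in $\A(G)$ compatibly with inclusion, and filter $\BC G$ by adding the conjugates of one $BS$ at a time. Every commuting tuple lies in a least member of $\A(G)$. So the successive quotients are $G_+\wedge_{N(S)}(BS/\partial BS)$, and similarly for the induced filtration of $B'$. The lemma follows from \eqref{pairs}.
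\end{proof}

\begin{lemma}\label{components}
If $p$ divides $|\pi_0G|$, then $\BC G$ has $p$-torsion and $\BC G_\one\to\BC G$ is not a mod $p$ homology equivalence.
\end{lemma}

\begin{proof}
Lift an element of order $p$ in $\pi_0G$ to $G$. The closed subgroup it generates is the product of a torus and a finite group. So there is a finite cyclic $p$-group $\Gamma\subset G$ with nontrivial image in $\pi_0G$.

Let $\xi\in K^0(\BC G;\Z_p)$ be the class of the regular representation of $\pi_0G$ minus its dimension. It is nonzero on $B\Gamma$, since the representation ring of a $p$-group embeds in the $p$-adic K-theory of its classifying space \cite{Atiyah}. It vanishes on $\BC G_\one$. A mod $p$ homology equivalence induces an isomorphism in $p$-adic K-theory, so the second assertion follows. Also $\ch\xi=0$, because $\xi$ comes from a finite group. This proves the first assertion, since the Chern character is injective on the $p$-adic K-theory of a space of finite type without $p$-torsion.
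\end{proof}

\begin{theorem}\label{comparison}
For every compact Lie group $G$, the inclusion $\BC G_\one\to\BC G$ is a rational homology equivalence. It is a mod $p$ homology equivalence if and only if $p\nmid|\pi_0G|$ and $G$ has no $p$-torsion.
\end{theorem}

\begin{proof}
The condition is sufficient by (T1) and Lemma \ref{compare}. Since the homology groups are finitely generated, the map is then an equivalence with $\Z_{(p)}$ coefficients. Taking $p$ large gives the rational statement.

Lemma \ref{components} covers the case that $p$ divides $|\pi_0G|$. It remains to consider the case that $G_0$ contains a nontoral elementary abelian $p$-subgroup $A$. Then $A$ is not conjugate into the $p$-torsion subgroup $T[p]$. By Quillen's description of the spectrum of $H^*(BG;\F_p)$ \cite{Quillen}, there is a class $u$ which is nilpotent on $BT[p]$, hence zero on $BT$, but is not nilpotent on $BA$. So $u$ is not nilpotent on $\BC G$. It is nilpotent on $\BC G_\one$, because $X_\one(G_0)$ is a finite $G_0$-complex whose isotropy groups for the right action are toral.
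\end{proof}

When $G$ is connected, comparing the Serre spectral sequences of the principal bundles shows that $\EC G_\one\to\EC G$ is a rational or mod $p$ homology equivalence whenever $\BC G_\one\to\BC G$ is.

\begin{corollary}\label{rational}
For every compact Lie group $G$ there is a ring isomorphism
\[
H^*(\BC G;\Q)\cong H^*(G_0/T\times BT;\Q)^W.
\]
This is a free module over $H^*(BG;\Q)$ if and only if the image $\Gamma$ of $N_G(T)$ in $GL(\mathfrak t)$ is generated by reflections. For connected $G$ it is free of rank $|W|$.
\end{corollary}

\begin{proof}
The isomorphism follows from \eqref{invariants} and Theorem \ref{comparison}. Both $H^*(\BC G;\Q)$ and $H^*(BT;\Q)$ are free of rank $|W|$ over $H^*(BG_0;\Q)$, the former by \cite[Theorem 7.2]{AG}. So one is free over $H^*(BG;\Q)=H^*(BT;\Q)^\Gamma$ if and only if the other is. Now apply the Chevalley--Shephard--Todd theorem.
\end{proof}

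\section{Fixed points and cohomology in even degrees}

In this section we show that absence of torsion passes from a group to suitable centralizers. Fix a prime $p$; coefficients are $\F_p$ unless stated otherwise.

We call a space \textsl{even} if its cohomology vanishes in odd degrees, and we call a $K$-space $Y$ \textsl{$K$-even} if $Y_{hK}$ is even. For connected $G$, the spaces $\BC G$, $\EC G$, $\BC G_\one$ and $\EC G_\one$ have rational cohomology only in even degrees, by \S3. Hence each of them is even if and only if it has no $p$-torsion. We will often use that a fibration with even base, even fiber and trivial monodromy has even total space.

We need the localization theorem in the following form. Let $K$ be a torus, $A\subset K$ a closed subgroup, and $Y'\to Y$ a $K$-equivariant bundle over a finite $K$-complex.
\begin{enumerate}
\item[(L)] With any coefficients, $H_K^*(Y',Y'|_{Y^A})$ is annihilated by a product of first Chern classes of characters of $K$ which are nontrivial on $A$.
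\end{enumerate}
Indeed, a cell outside $Y^A$ has isotropy group $H\not\supset A$, and a character which is trivial on $H$ but not on $A$ has zero Chern class over that cell.

\begin{lemma}\label{parity}
Let $Y$ be a finite complex with an action of a torus $K$, and let $\rho:K'\to K$ be a homomorphism of tori, where $K'$ may be trivial.
\begin{enumerate}
\item If $Y$ is $K'$-even, then it is $K$-even. The converse holds if $\rho$ is onto and $\pi_0(\ker\rho)$ has order prime to $p$.
\item Suppose that $K=K_1\times S$, where $S$ is a circle whose subgroup of order $p$ acts trivially on $Y$. If $Y$ is $K$-even, then it is $K_1$-even.
\item Let $A\subset K$ be a closed subgroup such that $\pi_0A$ is a $p$-group. If $Y$ is $K'$-even, then so is $Y^A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $Y$ is $K'$-even, the fibration over $BK$ shows that it is even for $K'\times K$, acting through $(k',k)\mapsto\rho(k')k$. This homomorphism is a split surjection, so $H^*_{K'\times K}(Y)\cong H^*(BK')\otimes H^*_K(Y)$. For the converse use the fibration $B(\ker\rho)\to Y_{hK'}\to Y_{hK}$.

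(2) We recall an argument that goes back to Duflot \cite{Duflot}:
\begin{enumerate}
\item[(D)] If $A\subset K$ has order $p$ and acts trivially on $Y$, then every $t\in H^2(BK)$ with $t|_A\neq0$ is a non-zero-divisor on $H_K^*(Y)$.
\end{enumerate}
Multiplication $A\times K\to K$ induces $\mu:BA\times Y_{hK}\to Y_{hK}$. If $u\ne0$ then $\mu^*u\ne0$; let $v$ be its component of highest degree in $H^*(BA)$. Since $\mu^*t=t|_A\otimes1+1\otimes t$, the highest component of $\mu^*(tu)$ is $t|_A\cdot v\neq0$. This proves (D). Applying it to the generator $t$ of $H^2(BS)$, the Gysin sequence gives $H^*_{K_1}(Y)=H^*_K(Y)/t$.

(3) Suppose first that $A$ has order $p$, and choose a circle $S$ with $A\subset S\subset K$. Then $Y$ is even for $K''=K'\times S$. Let $u\in H^*_{K''}(Y^A)$ have odd degree. By (L), applied to $1\times A\subset K''$, there is a product $d$ of classes as in (D) such that $du$ extends to $Y$. Hence $du=0$, and $u=0$ by (D). So $Y^A$ is $K''$-even, and by (2) it is $K'$-even.

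The case of a finite $p$-group follows by induction, since $K/A$ acts on $Y^A$. In general the $p$-power torsion is dense in $A$. As there are finitely many isotropy groups, $Y^A=Y^{A[p^j]}$ for large $j$.
\end{proof}

For the rest of this section $G$ is connected. When we say that $X(G)$ or $X_\one(G)$ is $T$-even, we refer to the right action.

\begin{lemma}\label{TtoG}
If $\BC G$ is even then $X(G)$ is $T$-even. If $\BC G_\one$ is even then $X_\one(G)$ is $T$-even, and the converse holds when $G$ has no $p$-torsion.
\end{lemma}

\begin{proof}
Use Proposition \ref{model} and the fibration $G/T\to Y_{hT}\to Y_{hG}$. For the converse, (T1) and the Leray--Hirsch theorem show that $H^*_G(Y)\to H_T^*(Y)$ is injective.
\end{proof}

Let $\Lambda$ be the character lattice of $T$ and $\Phi\subset\Lambda$ the root system. Call $\Psi\subset\Phi$ \textsl{$p$-closed} if $\Psi=\Phi\cap\Z_{(p)}\Psi$. The subsystem generated by a set of simple roots is $p$-closed for every $p$. Let $L_\Psi\supset T$ be the connected subgroup with root system $\Psi$.

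\begin{proposition}\label{descent}
Let $\Psi$ be $p$-closed. If $X_\one(G)$ is even, or $T$-even, then so is $X_\one(L_\Psi)$.
\end{proposition}

\begin{proof}
Let $A\subset T$ be the subgroup whose annihilator is $\Lambda\cap\Z_{(p)}\Psi$. Then $\pi_0A$ is a $p$-group and $C(A)_0=L_\Psi$. Apply Lemma \ref{parity}(3) to $A\times A\subset T\times T$, and then Lemma \ref{fixed}(2).
\end{proof}

\begin{proposition}\label{full}
If $X(G)$ is $T$-even, then $G$ has no $p$-torsion.
\end{proposition}

\begin{proof}
Let $A\subset T$ be a finite $p$-group and put $C=C(A)$. By Lemma \ref{parity}(3), $X(G)^{A\times1}$ is $T$-even. A surjection $\pi_0C\to\Z/p$ would give a connected $\Z/p$-covering of $C\backslash G$, equivariant for the right action. By Lemma \ref{fixed}(1) its pullback to $X(G)^{A\times1}$ would be connected, and would define a nonzero class in $H^1_T$. So there is no such surjection.

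We now show, by induction on the number of generators, that every finite abelian $p$-subgroup $A$ is toral and has connected centralizer. Write $A=\langle A',a\rangle$. The connected group $C(A')$ contains $a$ and has $A'$ in its center, so $A$ lies in one of its maximal tori. By (T2) applied to $C(A')$, the group $\pi_0C(A)$ is a $p$-group. By the first paragraph it is trivial. The proposition follows from (T1).
\end{proof}

\section{The case $U(n)$}

In this section we settle the cases to which the general problem will be reduced. For $U(2)$ we use the following results of \cite{AGV}. As a $\Z[c_1,c_2]$-module, $H^*(\BC U(2);\Z)$ is the sum of $\Z[c_1,c_2]$ and a shifted copy of the ideal $(2,c_1)$, so it is torsion-free. On the other hand,
\[
\EC U(2)\simeq\EC SU(2)\simeq S^4\vee\Sigma^4\R P^2
\]
has $2$-torsion.

Let $G=U(n)$ and $B=\BC G$, with $G$ acting on $B$ by conjugation, and let $T$ be the diagonal torus. Write
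\[
H_T^*(BT;\Z)=\Z[x_1,\dots,x_n,y_1,\dots,y_n],
\]
where the $x_i$ come from the acting torus and the $y_i$ from the space $BT$. Raising tuples to the $k$-th power gives an equivariant self-map of $B$. Let $V_k$ be the pullback of the standard equivariant vector bundle under this map. On $BT$ its equivariant Chern roots are $x_i+ky_i$. (For the use of these maps to produce characteristic classes, see \cite{Cepeda}.) The finite difference
\[
\pi_j=\sum_{k=0}^j(-1)^{j-k}\binom jk\ch_j(V_k)\in H_T^{2j}(B;\Q)
\]
therefore restricts to $y_1^j+\dots+y_n^j$. Substituting the $\pi_j$ in Newton's formula for the $n$-th elementary symmetric function, we obtain a class
\[
\varepsilon=\frac{\pi_1^n}{n!}+(\text{terms involving some $\pi_j$ with $j\geq2$})
\]
which restricts to $y_1\cdots y_n$. We use the same letters for the nonequivariant classes.

\subsection{A commutative cocycle on $\C P^n$}

\begin{proposition}\label{cycle}
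There is a class in $H_{2n}(B;\Z)$ on which $\varepsilon$ takes the value $1/n!$.
\end{proposition}

\begin{proof}
By \cite[Theorem 3.1]{AG} we may replace $B$ by $\BC GL_n(\C)$, on which the bundles $V_k$ are also defined. Let $P_d$ be the space of binary forms of degree $d$, with $P_{-1}=0$, and identify $\C P^n$ with the projective space of $P_n$. For $k\ge0$ let $Q_k$ be the rank $n$ bundle whose fiber over $[f]$ is
\[
P_{n-1+k}/fP_{k-1}.
\]
These are Schwarzenberger's secant bundles \cite{Sch}. The bundle $Q_0$ is trivial, and $\ch Q_k=n+k-ke^{-h}$, where $h$ is the hyperplane class.

Choose pairwise nonproportional linear forms $\ell_0,\dots,\ell_n$. The open sets $U_i=\{[f]:\ell_i\nmid f\}$ cover $\C P^n$. Over $U_i$, multiplication by $\ell_i$ is injective, hence an isomorphism, from $Q_k$ to $Q_{k+1}$. Define
\[
g_{ij}=\ell_i^{-1}\ell_j:U_i\cap U_j\longrightarrow GL(P_{n-1})=GL_n(\C).
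\]
This is a cocycle. The multiplication operators commute with each other, so the $g_{ij}$ commute wherever they are simultaneously defined. As in \cite[\S2]{AG}, they determine a map $s:\C P^n\to\BC GL_n(\C)$.

The trivializations $\ell_i^k:Q_0\to Q_k$ have transition functions $\ell_i^{-k}\ell_j^k=g_{ij}^k$. Thus $s^*V_k\cong Q_k$. Since $\ch Q_k$ is linear in $k$, we get $s^*\pi_1=h$ and $s^*\pi_j=0$ for $j\geq2$. Hence $s^*\varepsilon=h^n/n!$.
\end{proof}

\subsection{The groups $U(p)$ and $U(4)$}
The idea is that absence of torsion would force $\varepsilon$ to have a smaller denominator than Proposition \ref{cycle} allows.

\begin{proposition}\label{base}
For $p$ odd, $\BC U(p)$ has $p$-torsion. The space $\BC U(4)$ has $2$-torsion.
\end{proposition}

\begin{proof}
Put $(n,m)=(p,1)$ if $p$ is odd and $(n,m)=(4,4)$ if $p=2$. In both cases $m/n!\notin\Z_{(p)}$.

We replace $B$ by $\Bo=\Bo(\T(G))$. For a $T$-invariant closed subposet $F\subset\T(G)$, let $\Bo_F$ be the part of $\Bo$ lying over $|F|$. The members of $\T(G)$ correspond to orthogonal decompositions of $\C^n$, and larger subgroups correspond to finer decompositions. Let $F_0$ consist of the decompositions into coordinate subspaces. It has greatest element $T$, so $\Bo_{F_0}$ is equivariantly equivalent to $BT$.

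\smallskip
\textit{Step 1: the fixed points of $T[p]$.} Let $F=\T(G)^{T[p]}$, and let $r_i\in T[p]$ multiply the $i$-th coordinate by $\zeta=e^{2\pi\sqrt{-1}/p}$. Let $V$ be a summand of a decomposition in $F$. If $r_iV\ne V$ then $r_iV\perp V$, so
\[
|v|^2+(\zeta-1)|v_i|^2=0\qquad\text{for all }v\in V.
\]
For odd $p$ this is impossible. So every summand is $T[p]$-invariant, hence a coordinate subspace, and $F=F_0$.

For $p=2$ the equation shows that $V$ is a line, spanned by a unit vector with $|v_i|^2=1/2$. For each other $j$, either $r_jV=V$ and $v_j=0$, or $|v_j|^2=1/2$. Thus $V=\C(e_i+\lambda e_j)$ for some $j$ and some $|\lambda|=1$, and $\C(e_i-\lambda e_j)$ is also a summand. As $n=4$, a member of $F\setminus F_0$ therefore determines a unique partition $\mu$ of $\{1,2,3,4\}$ into two pairs, and it lies in the corresponding subgroup $L_\mu\cong U(2)\times U(2)$. Let $F_\mu$ be the union of $F_0$ and the members which determine $\mu$. A refinement of a decomposition keeps its lines, so every chain of $F$ lies in some $F_\mu$. Therefore $\Bo_F$ is the union of the three spaces $\Bo_{F_\mu}$, and any two of them meet in $\Bo_{F_0}$.

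\smallskip
\textit{Step 2: there is a class $u\in H_T^{2n}(\Bo_F;\Z)$ restricting to $my_1\cdots y_n$.} For odd $p$ this is clear. On $\BC U(2)$, the integral equivariant class $c_2(V_2)-2c_2(V_1)+c_2(V_0)$ restricts to $2y_1y_2$. The product of two such classes is a class on $\BC L_\mu$ restricting to $4y_1y_2y_3y_4$. Pull it back along $\Bo_{F_\mu}\to\BC L_\mu$. The three classes obtained agree on $\Bo_{F_0}$, so they glue by Mayer--Vietoris.

\smallskip
\textit{Step 3.} Apply (L) with $A=T[p]$ over each orbit of chains in turn. This gives a product $d\in\Z[x]$ of linear forms, each nonzero modulo $p$, which annihilates $H_T^*(\Bo,\Bo_F;\Z)$. So $du$ extends to a class $\tilde u\in H^*_T(B;\Z)$.

Next apply (L) with $A=T$, noting that $\T(G)^T=F_0$. It shows that the kernel of $H_T^*(B;\Q)\to H_T^*(BT;\Q)$ is a torsion module over $\Q[x]$. But $H_T^*(B;\Q)$ is free over $\Q[x]$, since $H^*(B;\Q)$ lies in even degrees. The kernel is therefore zero, and $\tilde u=dm\varepsilon$ rationally.

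Suppose now that $B$ has no $p$-torsion. Then the Serre spectral sequence over $BT$ collapses with $\Z_{(p)}$ coefficients, and $H_T^*(B;\Z_{(p)})$ is free over $\Z_{(p)}[x]$. Write $m\varepsilon=\sum a_ib_i$ in terms of a basis $\{b_i\}$, with $a_i\in\Q[x]$. Each $da_i$ lies in $\Z_{(p)}[x]$, and $d$ is nonzero modulo $p$. By Gauss's lemma $a_i\in\Z_{(p)}[x]$. So $m\varepsilon$ is $p$-integral, and Proposition \ref{cycle} gives $m/n!\in\Z_{(p)}$. This is a contradiction.
\end{proof}

\subsection{The group $U(3)$ at the prime $2$}

\begin{proposition}\label{U3}
$\BC U(3)$ has no $2$-torsion.
\end{proposition}

\begin{proof}
We use $\Z_{(2)}$ coefficients. Let $L=U(2)\times U(1)$, with Weyl group $W'=\Sigma_2\subset W=\Sigma_3$. The space $P=G\times_L\BC L$ is a bundle over $\C P^2$ with fiber $\BC U(2)\times BS^1$, so its cohomology is torsion-free. We will show that $H^*(B)\to H^*(P)$ is injective.

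For a $\Z_{(2)}W$-module $M$ put $D(M)=M^{W'}/M^W$. Write $\Z_{(2)}[W/W']=\Z_{(2)}\oplus St$. The module $St$ is free over the Sylow $2$-subgroup $W'$, so it is projective. Hence $D(M)\cong(M\otimes St)^W$ is an exact functor. Moreover, for every free $W$-space $Y$, pullback gives an exact sequence
\begin{equation}\label{St}
0\to H^*(Y/W)\to H^*(Y/W')\to D(H^*(Y))\to0,
\end{equation}
because $H^*(Y/W;St)=(H^*(Y)\otimes St)^W$.

\smallskip
\textit{Step 1: an exact sequence.} Take $Y=G/T\times BT$, and consider the square of conjugation maps
\[
\begin{CD}
Y/W' @>>> P\\
@VVV @VVV\\
Y/W @>>> B.
\end{CD}
\]
We claim that the double mapping cylinder maps to $B$ by a homology equivalence. By the Vietoris--Begle theorem it is enough to show that the fiber over each commuting tuple is acyclic. The fibers of $Y/W$, $Y/W'$ and $P$ consist, respectively, of unordered triples of orthogonal invariant lines, such triples with one line chosen, and invariant lines.

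If the tuple has three joint eigenspaces, the fiber of the double mapping cylinder is a tree. If it has two, the fiber is the double mapping cylinder of
\[
\R P^2\longleftarrow\R P^2\sqcup S^2\longrightarrow *\sqcup S^2,
\]
which deforms onto the cone on $\R P^2$. If the tuple is scalar, the fiber is the double mapping cylinder of
\[
(G/T)/W\longleftarrow(G/T)/W'\longrightarrow G/L.
\]
This is acyclic by \eqref{St}, since $H^*(G/T)^{W'}=H^*(G/L)$ and $H^*(G/T)^W=\Z_{(2)}$. The claim follows.

Combining the Mayer--Vietoris sequence with \eqref{St}, we obtain a long exact sequence
\[
\cdots\to H^i(B)\to H^i(P)\to D(H^i(Y))\to H^{i+1}(B)\to\cdots.
\]
It remains to prove that $H^*(P)\to D(H^*(Y))$ is onto.

\smallskip
\textit{Step 2: surjectivity.} Let $M=H_T^*(BT)=\Z_{(2)}[x,y]$, and let $I\subset M^{W'}$ be the image of $H_L^*(\BC L)$. The $W$-map $M\to H^*(Y)$ is onto, and it is compatible with $H_L^*(\BC L)\to H^*(P)$. Since $D$ is exact, it is enough to show that $M^{W'}=I+M^W$.

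Put $z_i=x_i+y_i$, $a=x_1+x_2$, $b=z_1+z_2$ and $\tau=x_1z_1+x_2z_2$. Let
\begin{align*}
R&=\Z_{(2)}[x]^W\otimes\Z_{(2)}[z]^W,\\
R'&=\Z_{(2)}[x]^{W'}\otimes\Z_{(2)}[z]^{W'}=R[a,b].
\end{align*}
The ring $R'$ is generated by Chern classes of the summands of $V_0$ and $V_1$ over $\BC L$, so $R'\subset I$. Taking invariants in the $R'$-basis $1,x_1,z_1,x_1z_1$ of $M$ gives $M^{W'}=R'\oplus R'\tau$.

We also have $y_1^3+y_2^3\in I$. Indeed, let $T_2$ be the diagonal torus of $U(2)$. Taking joint eigenvalues defines a conjugation-invariant map $\BC U(2)\to BT_2/\Sigma_2$, which is the quotient map on $BT_2$. The transfer of $y_1^3$ for this quotient \cite[III.2]{Bredon} pulls back to the required class.

Using $x_i^2=ax_i-x_1x_2$ and $z_i^2=bz_i-z_1z_2$ for $i=1,2$, we find that modulo $R'$
\begin{gather*}
y_1^3+y_2^3\equiv3(a-b)\tau,\\
\sum_{i=1}^3x_iz_i\equiv\tau,\qquad
\sum_{i=1}^3x_i^2z_i\equiv a\tau,\qquad
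\sum_{i=1}^3x_i^2z_i^2\equiv ab\tau.
\end{gather*}
By the first congruence, $M^{W'}/I$ is a module over $R'/(a-b)$ generated by $\tau$. The element $a$ satisfies a monic cubic equation over $R$. So $M^{W'}/I$ is generated over $R$ by $\tau$, $a\tau$ and $a^2\tau=ab\tau$. By the other three congruences these are images of elements of the $R$-module $M^W$.
\end{proof}

\section{Integral cohomology of $\BC G$ and $\EC G$}

In this section we combine the preceding results. We will use the following consequence of the classification of root systems, as in \cite{GH}: \textsl{if $p$ divides $|W|$, then $\Phi$ has a $p$-closed subsystem of type $A_{p-1}$.} The Dynkin diagram contains a subdiagram of this type, except when $p=3$ and the relevant factor is $G_2$. In that case the long roots form a $3$-closed subsystem of type $A_2$.

\begin{theorem}\label{main}
Let $G$ be a compact connected Lie group and $p$ a prime. Let $(B,E)$ be either $(\BC G,\EC G)$ or $(\BC G_\one,\EC G_\one)$. The following are equivalent:
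\begin{enumerate}
\item $p$ does not divide $|W|$;
\item $H^*(B;\Z_{(p)})$ is a free module over $H^*(BG;\Z_{(p)})$;
\item $H^*(B;\F_p)$ is a free module of rank $|W|$ over $H^*(BG;\F_p)$;
\item $E$ has no $p$-torsion.
\end{enumerate}
If $p$ is odd, the condition on the rank in {\rm(3)} may be omitted.
\end{theorem}

\begin{proof}
$(1)\Rightarrow(2)$. By Theorem \ref{comparison} and \eqref{invariants}, $H^*(E;\Z_{(p)})$ is free and lies in even degrees. The same is true of $H^*(BG;\Z_{(p)})$. So the Serre spectral sequence of $E\to B\to BG$ collapses, and the Leray--Hirsch theorem applies.

$(2)\Rightarrow(3)$. Cocycles representing a homogeneous basis define a quasi-isomorphism from a sum of shifted copies of $C^*(BG;\Z_{(p)})$ to $C^*(B;\Z_{(p)})$. These complexes are torsion-free, so the same classes form a basis with coefficients in $\F_p$ and in $\Q$. By Corollary \ref{rational} there are $|W|$ of them.

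$(3)\Rightarrow(4)$. Freeness makes the Eilenberg--Moore spectral sequence collapse, so
\begin{equation}\label{EM}
H^*(E;\F_p)\cong H^*(B;\F_p)\otimes_{H^*(BG;\F_p)}\F_p.
\end{equation}
This has dimension $|W|$, which is also the dimension of $H^*(E;\Q)$. Hence $E$ has no $p$-torsion.

$(4)\Rightarrow(1)$. If $\EC G$ is even, then $X(G)$ is $T$-even. By Proposition \ref{full} and Theorem \ref{comparison}, $\EC G_\one$ is then even as well. So in both cases $X_\one(G)$ is even. Suppose that $p$ divides $|W|$. Applying Proposition \ref{descent} to a subsystem of type $A_{p-1}$ and using Lemma \ref{fixed}(3), we find that $\EC U(p)$ is even. For $p=2$ this is false. For odd $p$ it implies that $\BC U(p)$ is even, contrary to Proposition \ref{base}.

Finally let $p$ be odd, and suppose only that $H^*(B;\F_p)$ is free. Let $X$ be the finite model for $E$, and let $A=T[p]$. By \eqref{EM}, the map $H^*_{1\times A}(X;\F_p)\to H^*(X;\F_p)$ is onto. The localization theorem for elementary abelian groups then shows that $X$ and $X^{1\times A}$ have the same total mod $p$ Betti number. No root is divisible by $p$ in $\Lambda$, since $\langle\alpha,\alpha^\vee\rangle=2$, and $W$ acts faithfully on $A$ by Minkowski's lemma. Hence $C(A)=T$. By Lemma \ref{fixed}, with left and right interchanged, $X^{1\times A}=G/T$. So the rank is $|W|$.
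\end{proof}

\begin{remark}
At $p=2$ the condition on the rank cannot be dropped: by \cite{AGV}, $H^*(\BC SU(2);\F_2)$ is free of rank $4$ over $H^*(BSU(2);\F_2)$. We do not determine which other groups have mod $2$ cohomology that is free of rank greater than $|W|$.
\end{remark}

\begin{theorem}\label{torsion}
Let $G$ be a compact Lie group with identity component $G_0$, and let $W$ be the Weyl group of $G_0$. Then $\BC G$ has no $p$-torsion if and only if $p\nmid|\pi_0G|$ and one of the following holds:
\begin{enumerate}
\item $p\nmid|W|$;
\item $p=2$, every simple factor of $G_0$ has type $A_1$ or $A_2$, and neither $\pi_0Z(G_0)$ nor $\pi_1G_0$ has an element of order $2$.
\end{enumerate}
If $G$ is connected, $\BC G_\one$ has the same torsion primes as $\BC G$.
\end{theorem}

\begin{proof}
By Lemmas \ref{compare} and \ref{components} we may assume that $G$ is connected. If $\BC G$ is even, then $G$ has no $p$-torsion by Lemma \ref{TtoG} and Proposition \ref{full}. If (1) or (2) holds, then $G$ has no $p$-torsion by (T1). In view of Theorem \ref{comparison}, it is therefore enough to prove that $\BC G_\one$ is even if and only if (1) or (2) holds.

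Write $\bar T_n$ for the maximal torus of $PU(n)$. By Lemmas \ref{fixed}(3), \ref{parity}(1) and \ref{TtoG},
\begin{equation}\label{typeA}
\BC U(n)\text{ is even}\iff X_\one(PU(n))\text{ is $\bar T_n$-even}.
\end{equation}

\smallskip
\textit{Sufficiency.} Case (1) follows from \eqref{invariants}. In case (2), $X_\one(G)$ is a product of copies of $X_\one(PU(2))$ and $X_\one(PU(3))$. The spaces $\BC U(2)$ and $\BC U(3)$ are even at $2$, the latter by Proposition \ref{U3}. By \eqref{typeA} and the K\"unneth formula, $X_\one(G)$ is $(T/Z(G))$-even. Since $\pi_0Z(G)$ has odd order, Lemma \ref{parity}(1) shows that it is $T$-even. By Lemma \ref{TtoG}, $\BC G_\one$ is even.

\smallskip
\textit{Necessity.} Suppose that $\BC G_\one$ is even and that $p$ divides $|W|$. Then $X_\one(L_\Psi)$ is $T$-even for every $p$-closed $\Psi$. If $\Psi$ has type $A_{n-1}$, then Lemma \ref{parity}(1) and \eqref{typeA} show that $\BC U(n)$ is even. By Proposition \ref{base}, we must have $p=2$, and the Dynkin diagram has no subdiagram of type $A_3$.

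We next prove:
\begin{enumerate}
\item[$(*)$] if $\Psi$ is $2$-closed of type $A_1^k$, then $\Lambda/\Z\Psi$ has no $2$-torsion.
\end{enumerate}
Let $Y=X_\one(PU(2))$, so that $X_\one(L_\Psi)=Y^k$. The torus $T$ acts through $\bar T=T/Z=(\bar T_2)^k$, where $Z=Z(L_\Psi)$ has character group $\Lambda/\Z\Psi$. The space $Y$ is $\bar T_2$-even but not even. By the Gysin sequence, $H^*_{\bar T_2}(Y)$ has a nonzero element annihilated by $H^2(B\bar T_2)$. By the K\"unneth formula, $H^*_{\bar T}(Y^k)$ has a nonzero element annihilated by all of $H^2(B\bar T)$.

Suppose that $(*)$ fails, so that $Z[2]$ has rank greater than $\dim Z$. Write $T=T'\times T''$ with $T''[2]=Z[2]$. Then $\dim T'<k$, and $Y^k$ is $T'$-even by Lemma \ref{parity}(2). The image of $T'$ lies in a subtorus $K\subset\bar T$ of codimension one. By Lemma \ref{parity}(1), $Y^k$ is both $K$-even and $\bar T$-even. The Gysin sequence of the circle bundle $(Y^k)_{hK}\to(Y^k)_{h\bar T}$ now shows that its Euler class acts injectively on $H^*_{\bar T}(Y^k)$. This contradiction proves $(*)$.

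If the Dynkin diagram has a double bond, let $\Psi$ consist of the long roots of the corresponding $B_2$. If it has a triple bond, let $\Psi$ be generated by a pair of orthogonal roots in $G_2$. In both cases $\Psi$ is $2$-closed of type $A_1^2$, and each remaining root of the rank two subsystem has order $2$ in $\Lambda/\Z\Psi$. This contradicts $(*)$. So all simple factors have type $A_1$ or $A_2$.

Now let $\Psi$ be the union of the components of type $A_1$. The root lattice of $A_2$ has index $3$ in the weight lattice, so $\Lambda/\Z\Psi$ and $\Lambda/\Z\Phi$ have the same $2$-primary torsion. By $(*)$, $\pi_0Z(G)$ has odd order.

Finally, the map $H_2(\BC G_\one;\Z)\to H_2(BG;\Z)=\pi_1G$ is onto, since $H_2(BT;\Z)\to H_2(BG;\Z)$ is. By \eqref{invariants} it is a rational isomorphism. Its source has no $2$-torsion, so it is an isomorphism after localizing at $2$. Thus $\pi_1G$ has no $2$-torsion, and (2) holds.
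\end{proof}

\begin{corollary}
Let $G$ be a compact Lie group.
\begin{enumerate}
\item $\BC U(n)$ has $p$-torsion if and only if $p\le n$ and $(p,n)\neq(2,2),(2,3)$.
\item If $G$ is connected and simple, the torsion primes of $\BC G$ are the prime divisors of $|W|$, except that $2$ does not occur for $SU(3)$ and $PU(3)$.
\item $H_*(\BC G;\Z)$ is torsion-free if and only if $G\cong U(2)^a\times(S^1)^b$ for some $a,b\geq0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Parts (1) and (2), and the sufficiency in (3), are immediate from Theorem \ref{torsion}. Suppose that $\BC G$ is torsion-free. Then $G$ is connected and all its simple factors have type $A_1$. So $\pi_0Z(G)$ and the torsion of $\pi_1G$ are $2$-groups, and hence trivial. Thus $[G,G]=SU(2)^a$, and its center lies in the torus $Z(G)$. Since $GL_r(\Z)\to GL_r(\F_2)$ is onto, we can write $Z(G)$ as a product of circles such that the $i$-th circle contains the center of the $i$-th copy of $SU(2)$. This identifies $G$ with $U(2)^a\times(S^1)^b$.
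\end{proof}

\begin{thebibliography}{99}

\bibitem{ACT} A. Adem, F. R. Cohen and E. Torres-Giese, \emph{Commuting elements, simplicial spaces and filtrations of classifying spaces}, Math. Proc. Cambridge Philos. Soc. 152 (2012), 91--114.

\bibitem{AG} A. Adem and J. M. G\'omez, \emph{A classifying space for commutativity in Lie groups}, Algebr. Geom. Topol. 15 (2015), 493--535.

\bibitem{AGV} O. Antol\'in-Camarena, S. Gritschacher and B. Villarreal, \emph{Classifying spaces for commutativity of low-dimensional Lie groups}, Math. Proc. Cambridge Philos. Soc. 169 (2020); arXiv:1802.03632.

\bibitem{AGV2} O. Antol\'in-Camarena, S. Gritschacher and B. Villarreal, \emph{Higher generation by abelian subgroups in Lie groups}, arXiv:2009.12257.

\bibitem{Atiyah} M. F. Atiyah, \emph{Characters and cohomology of finite groups}, Publ. Math. IH\'ES 9 (1961), 23--64.

\bibitem{Baird} T. Baird, \emph{Cohomology of the space of commuting $n$-tuples in a compact Lie group}, Algebr. Geom. Topol. 7 (2007), 737--754.

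\bibitem{Borel} A. Borel, \emph{Sous-groupes commutatifs et torsion des groupes de Lie compacts connexes}, T\^ohoku Math. J. 13 (1961), 216--240.

\bibitem{Bredon} G. E. Bredon, \emph{Introduction to compact transformation groups}, Academic Press, 1972.

\bibitem{Cepeda} M. Cepeda Davila, \emph{Characteristic classes for TC structures}, arXiv:2101.11264.

\bibitem{Duflot} J. Duflot, \emph{Depth and equivariant cohomology}, Comment. Math. Helv. 56 (1981), 627--637.

\bibitem{Gr} S. Gritschacher, \emph{The spectrum for commutative complex $K$-theory}, Algebr. Geom. Topol. 18 (2018); arXiv:1611.03644.

\bibitem{GH} S. Gritschacher and C. Hone, \emph{Torsion primes for spaces of commuting elements in Lie groups}, arXiv:2608.21191.

\bibitem{Illman} S. Illman, \emph{The equivariant triangulation theorem for actions of compact Lie groups}, Math. Ann. 262 (1983), 487--501.

\bibitem{Jana} S. Jana, \emph{On the cohomology of the total space of classifying space for commutativity in $U(3)$}, arXiv:2106.09195.

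\bibitem{KT} D. Kishimoto and M. Takeda, \emph{Torsion in the space of commuting elements in a Lie group}, arXiv:2103.11662.

\bibitem{OW} C. Okay and B. Williams, \emph{On the mod-$\ell$ homology of the classifying space for commutativity}, Algebr. Geom. Topol. 20 (2020), 883--923.

\bibitem{Quillen} D. Quillen, \emph{The spectrum of an equivariant cohomology ring I, II}, Ann. of Math. 94 (1971), 549--602.

\bibitem{Sch} R. L. E. Schwarzenberger, \emph{The secant bundle of a projective variety}, Proc. London Math. Soc. 14 (1964), 369--384.

\bibitem{Steinberg} R. Steinberg, \emph{Torsion in reductive groups}, Advances in Math. 15 (1975), 63--92.

\end{thebibliography}

\end{document}
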